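\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\bir}{\operatorname{Bir}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Birational diffeomorphisms over $p$-adic fields]{Rational surfaces over $p$-adic fields\\ and density of birational diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

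\begin{abstract}
We study which diffeomorphisms of a $p$-adic rational variety are limits of birational maps. On the projective plane, and on every rational surface outside one explicit family, we show that there is a single obstruction: a character, obtained by integrating the Jacobian, must take the value $1$ or $-1$. On these surfaces, the analogue of the Koll\'ar--Mangolte density theorem therefore holds exactly when the residue field has two or three elements. On a projective space of any dimension $n\geq 2$, the closure of the group of birational diffeomorphisms has finite index, and over $\Q_2$ it is the whole diffeomorphism group.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a nonsingular projective variety over a field $K$. The birational maps $g$ of $X$ such that $g$ and $g^{-1}$ are regular at every point of $X(K)$ form a group $\aut\bigl(X(K)\bigr)$. When $K$ is not algebraically closed, this group can be far larger than $\aut(X)$. Over a local field its elements are called \emph{birational diffeomorphisms}, and the \emph{density problem} asks which diffeomorphisms of $X(K)$ they approximate.

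For real rational surfaces the answer is known. Following work of Biswas and Huisman \cite{bh}, Huisman and Mangolte proved that $\aut\bigl(X(\mathbb{R})\bigr)$ is $m$-transitive for every $m$ \cite{hm}. Koll\'ar and Mangolte then showed that it is dense in the group of all diffeomorphisms \cite{km}. Over a finite field $\F_q$, Cantat proved that $\aut\bigl(\p^2(\F_q)\bigr)$ induces every even permutation of $\p^2(\F_q)$, and every permutation if $q$ is odd or equal to $2$ \cite{can}. Genevois, Lonjou and Urech proved that odd permutations do not occur for the other values of $q$ \cite{glu}.

The aim of this article is to treat the density problem over $p$-adic fields, where we know of no earlier result. The answer differs from the real one, and it depends on the residue field.

From now on, $K$ is a finite extension of $\Q_p$, with ring of integers $\OO$, uniformizer $\varpi$ and residue field $\F_q$. We denote by $\ac\colon K^*\to\F_q^*$ the homomorphism which sends $\varpi$ to $1$ and a unit to its residue class. If $M$ is a compact $K$-analytic manifold of dimension $n\geq 1$, then $\diff(M)$ is the group of its analytic diffeomorphisms, with the $\mathcal{C}^\infty$-topology (see Section~\ref{Sec:Nota}).

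By a theorem of Serre \cite{ser}, $M$ is a disjoint union of copies of $\OO^n$. The number of copies is well defined modulo $q-1$, and its class $\mu(M)\in\mathbb{Z}/(q-1)$ classifies the non-empty compact manifolds of dimension $n$. In particular, $M$ carries a \emph{gauge form}, that is, a nowhere vanishing analytic $n$-form.

\begin{dfn}\label{Def:j}
For an analytic function $\varphi\colon M\to K^*$, set
\[
I(\varphi)=\prod_{c\in\F_q^*}c^{\,\mu(\{x\in M\ |\ \ac\varphi(x)=c\})}\in\F_q^*.
\]
The \emph{Jacobian character} of $f\in\diff(M)$ is $j(f)=I(f^*\omega/\omega)$, where $\omega$ is any gauge form.
\end{dfn}

The map $j\colon\diff(M)\to\F_q^*$ is a locally constant surjective homomorphism (Lemma~\ref{Lem:j}).

By a \emph{rational surface} we mean a nonsingular projective surface which is birational to $\p^2$ over $K$. We say that it is \emph{of sextic type} if it is obtained from a del Pezzo surface of degree $6$ and Picard rank $1$ by a (possibly empty) sequence of blow-ups of non-rational closed points. Our main result is the following.

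\begin{thm}\label{Thm:Surfaces}
Let $X$ be a rational surface over $K$, and let $f\in\diff\bigl(X(K)\bigr)$.
\begin{enumerate}
\item If $f$ is a limit of birational diffeomorphisms, then $j(f)=\pm1$.
\item Conversely, if $j(f)=\pm1$ and $X$ is not of sextic type, then $f$ is a limit of birational diffeomorphisms.
\end{enumerate}
\end{thm}

\begin{cor}\label{Cor:Density}
Let $X$ be a rational surface over $K$ which is not of sextic type, for instance $\p^2$. The closure of $\aut\bigl(X(K)\bigr)$ in $\diff\bigl(X(K)\bigr)$ is a normal subgroup, with cyclic quotient of order $(q-1)/\gcd(2,q-1)$. In particular, $\aut\bigl(X(K)\bigr)$ is dense if and only if $q\leq 3$.
\end{cor}

For example, consider the diffeomorphism of $\p^2(\Q_5)$ which is $(x,y)\mapsto(2x,y)$ on $\mathbb{Z}_5^2$ and the identity elsewhere. It is not a limit of birational diffeomorphisms, but its square is.

The positive part of the result extends to higher dimension, as follows.

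\begin{thm}\label{Thm:Pn}
Let $n\geq 2$. Every $f\in\diff\bigl(\p^n(K)\bigr)$ with $j(f)=1$ is a limit of birational diffeomorphisms. Hence the closure of $\aut\bigl(\p^n(K)\bigr)$ has index dividing $q-1$, and $\aut\bigl(\p^n(K)\bigr)$ is dense if $q=2$.
\end{thm}

The Jacobian character is invisible in the uniform topology, where Serre's invariant is the only obstruction.

\begin{cor}\label{Cor:Homeo}
Let $X$ be $\p^n$ with $n\geq2$, or a rational surface which is not of sextic type. A homeomorphism $f$ of $X(K)$ is a uniform limit of birational diffeomorphisms if and only if $\mu\bigl(f(U)\bigr)=\mu(U)$ for every compact open subset $U$.
\end{cor}

Two points are left open. For surfaces of sextic type we obtain only assertion (1) of Theorem~\ref{Thm:Surfaces}, which rules out density when $q\geq4$. For $n\geq 3$ and $q\geq 3$, we do not determine the values taken by $j$ on $\aut\bigl(\p^n(K)\bigr)$.

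\subsection*{Strategy of the proof}
We use a $p$-adic version of the twisting maps of \cite{hm}. As in the work of Blanc and Mangolte on real conic bundles \cite{bm}, we twist along transversal families of conics while keeping prescribed fibres fixed. Since $X(K)$ is totally disconnected, limits of birational twists can be the identity outside a thin tube and move points far away inside it. From two such maps we produce a cyclic permutation of three small open sets. Multiple transitivity on jets then gives all such $3$-cycles, and a normal form argument gives the kernel of $j$. The use of transpositions and $3$-cycles of open sets is borrowed from the theory of Higman--Thompson groups and topological full groups \cite{hig,nek}.

For the obstruction, we show that $j$ is compatible with blow-ups, so that it extends to the plane Cremona group. By a theorem of Lamy and Schneider \cite{ls}, this group is generated by involutions.

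\subsection*{Outline of the article}
Section~\ref{Sec:Nota} fixes the notation. In Section~\ref{Sec:Char} we describe the kernel of $j$, and give a criterion for a closed subgroup to contain it. The obstruction is established in Section~\ref{Sec:Obs}. In Section~\ref{Sec:Twist} we construct twisting maps and verify the criterion on some standard varieties, to which rational surfaces are reduced in Section~\ref{Sec:Models}. The results stated above are deduced in Section~\ref{Sec:Proofs}.

\section{Notation}\label{Sec:Nota}

Varieties and maps are defined over $K$. An \emph{isomorphism} $X(K)\to X'(K)$ is a birational map which is regular at every $K$-point, and whose inverse has the same property. The blow-up of a non-rational closed point of a surface is an example. An isomorphism $X(K)\to X'(K)$ lifts to an isomorphism between the $K$-points of the blow-ups of any two corresponding points. We write $H(X)$ for the closure of $\aut\bigl(X(K)\bigr)$ in $\diff\bigl(X(K)\bigr)$.

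A \emph{manifold} is a non-empty compact $K$-analytic manifold of pure dimension $n$, and a \emph{chart} is an open analytic embedding $c\colon\OO^n\to M$. Charts are \emph{disjoint} if their images are. A \emph{ball} of radius $\rho=|\varpi|^m$ is a coset of $\varpi^m\OO^n$ in $K^n$. The \emph{Gauss norm} of a power series $\sum a_\nu(y-x)^\nu$ converging on the ball of radius $\rho$ around $x$ is $\max|a_\nu|\rho^{|\nu|}$. Two balls are nested or disjoint. Hence every covering of a compact open set by balls contained in it includes a finite partition.

Identify a manifold $M$ with a compact open subset of $K^n$. For an analytic map $\varphi\colon M\to K^l$, write $\partial_\nu\varphi$ for its Taylor coefficients and $T^r_x\varphi$ for its Taylor polynomial of degree $r$ at $x$. The \emph{$\mathcal{C}^\infty$-topology} is defined by the norms
\[
\|\varphi\|_r=\max\Bigl(\ \max_{|\nu|\leq r}\ \sup_M|\partial_\nu\varphi|\ ,\ \sup_{x\neq y}\frac{|\varphi(y)-T^r_x\varphi(y)|}{|y-x|^{r+1}}\Bigr),\qquad r\geq0.
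\]

\begin{lem}\label{Lem:Top}
\begin{enumerate}
\item A sequence $(\varphi_m)$ tends to an analytic map $\varphi$ if and only if it tends to $\varphi$ uniformly and is bounded for each norm $\|\cdot\|_r$.
\item Suppose that $\varphi$ vanishes outside finitely many disjoint balls $B_i\subset M$ of radii $\rho_i\leq|\varpi|$, and is given on $B_i$ by a power series of Gauss norm at most $\rho_i^k$. Then $\|\varphi\|_r\leq|\varpi|^{k-r-1}$ for $r<k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Only sufficiency needs proof, and we may assume that $\varphi=0$. Let $\delta_m=\sup|\varphi_m|$, and suppose that $\|\varphi_m\|_{r+1}\leq C$. On the ball of small radius $\rho$ around $x$, the polynomial $T_x^{r+1}\varphi_m$ is bounded by $\max(\delta_m,C\rho^{r+2})$. All norms on the space of polynomials of degree at most $r+1$ are equivalent, so there is a constant $C'$ with
\[
|\partial_\nu\varphi_m|\leq C'\max(\delta_m,C\rho^{r+2})\rho^{-|\nu|}\qquad\text{for }|\nu|\leq r+1.
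\]
These coefficients therefore tend to $0$ uniformly. The quotient which appears in $\|\varphi_m\|_r$ then tends to $0$ uniformly on $|y-x|>\rho$. On $|y-x|\leq\rho$, it is at most $C\rho$ for $m$ large.

(2) If $x$ and $y$ lie in the same $B_i$, the estimate is read off from the power series. Otherwise $|y-x|$ exceeds the radius of any $B_i$ containing $x$ or $y$, and we bound $\varphi(y)$ and each term of $T^r_x\varphi(y)$ separately.
\end{proof}

By composing Taylor expansions, one sees that boundedness for all the norms is preserved by composition, and by inversion of uniformly bi-Lipschitz maps. It follows from (1) that composition and inversion are continuous, and that the topology does not depend on the embedding of $M$. It also follows that convergence in Gauss norm on the balls of a fixed partition implies convergence.

\section{The Jacobian character and its kernel}\label{Sec:Char}

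In this section, $M$ is a manifold of dimension $n\geq2$. We show that the kernel of $j$ is topologically generated by maps which permute open subsets.

Let $U\subset M$ be compact and open, and let $\gamma_1,\gamma_2\colon U\to M$ be open analytic embeddings. If $U$ and $\gamma_1U$ are disjoint, the map which exchanges $x$ and $\gamma_1x$ for each $x\in U$, and fixes the other points, is a \emph{transposition}. If $U$, $\gamma_1U$ and $\gamma_2U$ are pairwise disjoint, we define in the same way the \emph{$3$-cycle}
\[
\kappa(U,\gamma_1,\gamma_2)\colon x\mapsto\gamma_1x\mapsto\gamma_2x\mapsto x.
\]
Transpositions generate a normal subgroup $\cS$ of $\diff(M)$, and $3$-cycles generate a normal subgroup $\cA\subset\cS$. If $c$ is a chart and $\varphi\in\diff(\OO^n)$, we write $\varphi_c$ for the map $c\varphi c^{-1}$, extended by the identity.

\begin{lem}\label{Lem:j}
The map $j$ does not depend on the gauge form. It is a locally constant surjective homomorphism, and it is trivial on $\cS$.
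\end{lem}

\begin{proof}
As $\mu$ is additive and invariant under diffeomorphisms, we have $I(\varphi\varphi')=I(\varphi)I(\varphi')$ and $I(\varphi\circ f)=I(\varphi)$. This gives the independence of $\omega$ and, by the chain rule, the multiplicativity of $j$. If $f$ is close to the identity, then $\ac(f^*\omega/\omega)=1$ everywhere. A transposition preserves some gauge form. Finally, $j(A_c)=\ac(\det A)$ for $A\in\GL_n(\OO)$.
\end{proof}

\begin{lem}\label{Lem:iota}
The class $\iota(\varphi)$ of $\varphi_c$ in $\diff(M)/\cS$ is the same for all non-surjective charts $c$. The homomorphism $\iota\colon\diff(\OO^n)\to\diff(M)/\cS$ has abelian image, and is trivial on translations.
\end{lem}

\begin{proof}
If $c$ and $c'$ are disjoint, then $\varphi_c$ and $\varphi_{c'}$ are conjugate by a transposition, so they have the same class. Any two non-surjective charts are joined by a chain of charts in which consecutive terms are disjoint. This proves the first assertion. The image is abelian because $\varphi_c$ commutes with $\psi_{c'}$ when $c$ and $c'$ are disjoint. As $n\geq2$, a translation along a coordinate axis is the commutator of a translation and an elementary matrix.
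\end{proof}

We now view $M$ as a subset of $K^n$. The word \emph{piecewise} refers to a finite partition into compact open sets. Let $D=\operatorname{diag}(\varpi,1,\dots,1)$, and call \emph{admissible} the maps $x\mapsto D^ax+b$, where $a\in\mathbb{Z}$ and $b\in K^n$.

\begin{lem}\label{Lem:Affine}
\begin{enumerate}
\item Every piecewise admissible $f\in\diff(M)$ belongs to $\cS$.
\item The class of every piecewise affine $f\in\diff(M)$ belongs to $\iota\bigl(\GL_n(\OO)\bigr)$.
\item The character $j$ is injective on $\iota\bigl(\GL_n(\OO)\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a large integer $m$. A \emph{cell} is a coset of $\varpi^i\OO\times(\varpi^m\OO)^{n-1}$ with $i\geq m$. Each cell is the union of $q$ cells of the next level, its \emph{children}, and $M$ is the union of $r\geq 2$ cells of level $i=m$. There are two partitions of $M$ into cells such that $f$ sends each cell of the first onto a cell of the second by an admissible map.

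Any two cells are related by an admissible map, which is unique up to a translation of the source cell. By Lemma~\ref{Lem:iota}, the class of $f$ modulo $\cS$ thus depends only on the bijection between the two partitions. We may also change this bijection at will, by composing $f$ with transpositions of cells.

If the partitions have more than $r$ cells, each of them contains all the children of some cell. We arrange that the bijection matches these two families as an admissible map between the parents does, and we replace each family by its parent. After finitely many steps, both partitions consist of the $r$ cells of level $m$, and we take the bijection to be the identity.

(2) Call \emph{chart-linear} a map $A_c$ with $A\in\GL_n(\OO)$ and $c$ non-surjective. The conjugate of such a map by a diffeomorphism is again chart-linear.

Suppose that $A\in\GL_n(K)$ preserves a lattice $\Lambda$, and let $U\subset K^n$ be compact and open. For $m$ large, $U$ is a union of cosets $b+\varpi^m\Lambda$. On such a coset, $A$ is the self-map $x\mapsto b+A(x-b)$ followed by a translation. So $A|_U$ is a product of chart-linear self-maps of $U$, followed by a piecewise translation.

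The group $\GL_n(K)$ is generated by $D$ and by matrices which preserve a lattice, namely the elementary matrices and the $\operatorname{diag}(u,1,\dots,1)$ with $u\in\OO^*$. Write the linear part of each piece of $f$ as a word in these generators, and move the chart-linear factors to the right by conjugation. We find that $f$ is a product of chart-linear maps followed by a piecewise admissible map, and (1) applies.

(3) Apply the same decomposition to $A\in\GL_n(\OO)$ and to the $q^n$ cosets of $\varpi\OO^n$ in $\OO^n$. Together with (1), it gives $\iota(A)=\iota(A)^{q^n}$. Elementary matrices are $(q^n-1)$-th powers in $\GL_n(\OO)$, and so are the $\operatorname{diag}(u,1,\dots,1)$ with $u\in1+\varpi\OO$. Hence $\iota(A)$ depends only on $\ac(\det A)=j(A_c)$.
\end{proof}

\begin{prop}\label{Prp:Kernel}
The kernel of $j$ is the closure of $\cS$.
\end{prop}

\begin{proof}
One inclusion is given by Lemma~\ref{Lem:j}. Let $f\in\Ker j$, and fix $k\geq2$. For $x\in M$, let $A_x$ be the affine map tangent to $f$ at $x$, and let $\lambda$ be the homothety of centre $x$ and ratio $1+p$. The germ $A_x^{-1}f$ is tangent to the identity. As $1+p$ is not a root of unity, $A_x^{-1}f\lambda$ is formally linearizable. There is thus a polynomial map $\eta$, tangent to the identity at $x$, such that $f$ and $g_x=A_x\eta\lambda\eta^{-1}\lambda^{-1}$ have the same $k$-jet at $x$.

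Let $B_x$ be a ball around $x$ of sufficiently small radius $\rho$. Then $\eta$, $\lambda$ and $A_x^{-1}f$ are diffeomorphisms of $B_x$, and $f-g_x$ has Gauss norm at most $\rho^k$ on $B_x$. Partition $M$ into such balls, and let $f_k$ be equal to $g_x$ on $B_x$. Since $g_x(B_x)=A_x(B_x)=f(B_x)$, the map $f_k$ is a diffeomorphism. It tends to $f$ as $k\to\infty$, by Lemma~\ref{Lem:Top}(2).

By Lemma~\ref{Lem:iota}, $f_k$ is congruent modulo $\cS$ to a piecewise affine diffeomorphism. For $k$ large we have $j(f_k)=1$, so that $f_k\in\cS$ by Lemma~\ref{Lem:Affine}.
\end{proof}

If $c$ and $c'$ are disjoint charts which do not cover $M$, we denote by $\sigma(c,c')$ the transposition exchanging $c(y)$ and $c'(y)$, and we call it \emph{elementary}.

\begin{prop}\label{Prp:Criterion}
Let $H$ be a closed subgroup of $\diff(M)$ with the following properties.
\begin{enumerate}
\item Given two triples of distinct points $(x_i)$ and $(y_i)$, an integer $k$, and invertible $k$-jets from $x_i$ to $y_i$, some element of $H$ has these three jets.
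\item There is a $3$-cycle $\kappa(U,\gamma_1,\gamma_2)$, with $U\neq\emptyset$, such that $\kappa(U',\gamma_1,\gamma_2)\in H$ for every compact open $U'\subset U$.
\item If $q$ is odd, $H$ contains a product of an odd number of elementary transpositions.
\end{enumerate}
Then $H$ contains $\Ker j$.
\end{prop}

\begin{proof}
We first show that $H$ contains any $3$-cycle $\kappa=\kappa(V,\delta_1,\delta_2)$. Embed $M$ in $K^n$ in such a way that $\delta_1$ and $\delta_2$ are translations. Fix $k\geq1$ and $x_0\in U$.

Given $x\in V$, choose a local diffeomorphism $\varphi$ sending $x_0$ to $x$. By (1), there is $h\in H$ which has the $k$-jet of $\varphi$ at $x_0$, and the $k$-jet of $\delta_i\varphi\gamma_i^{-1}$ at $\gamma_ix_0$ for $i=1,2$. Then $\delta_i'=h\gamma_ih^{-1}$ and $\delta_i$ have the same $k$-jet at $x$. If $B$ is a ball around $x$ of sufficiently small radius $\rho$, we have $\delta_i'B=\delta_iB$, and $\kappa(B,\delta'_1,\delta_2')$ belongs to $H$ by (2). On each of the balls $B$, $\delta_1B$ and $\delta_2B$, this map differs from $\kappa$ by a series of Gauss norm at most $\rho^k$.

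Partition $V$ into such balls, and multiply the corresponding $3$-cycles. By Lemma~\ref{Lem:Top}(2), the product tends to $\kappa$ as $k\to\infty$. Thus $\cA\subset H$.

If $c,c',c''$ are pairwise disjoint, $\sigma(c,c')\sigma(c,c'')$ is a $3$-cycle. Two elementary transpositions with disjoint supports are therefore congruent modulo $\cA$. Passing through two auxiliary ones with small supports, we see that all elementary transpositions have the same class $\tau$, and this class generates $\cS/\cA$. We have $\tau^2=1$. We also have $\tau=\tau^q$, since $\OO^n$ is a disjoint union of $q$ charts. So $\cS=\cA$ if $q$ is even, and $\cS\subset H$ in all cases by (3). We conclude by Proposition~\ref{Prp:Kernel}.
\end{proof}

\section{Blow-ups and the obstruction}\label{Sec:Obs}

The purpose of this section is to extend $j$ to all birational maps of a surface.

For a manifold $M$, let $\cV(M)$ be the set of gauge forms, where $\omega$ and $\varphi\omega$ are identified if $I(\varphi)=1$. The rule $I(\varphi)\cdot[\omega]=[\varphi\omega]$ makes it a principal homogeneous space under $\F_q^*$. For $f\in\diff(M)$, the pull-back $f^*$ acts on $\cV(M)$ as multiplication by $j(f)$.

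Suppose that $M$ has dimension $2$, and let $b\colon M'\to M$ be the blow-up of a point $o$. Choose coordinates $(x,y)$ centred at $o$, and a small ball $B=\{|x|,|y|\leq\rho\}$. The set $b^{-1}(B)$ is the disjoint union of two charts, given by $|y/x|\leq1$ and by $|x/y|<1$. Let $e$ be the function on $M'$ which is equal to $x$ on the first chart, to $y$ on the second, and to $1$ elsewhere. If $\omega$ is a gauge form on $M$, then $b^*\omega/e$ is a gauge form on $M'$. Writing $\omega=\lambda\,dx\wedge dy$ at the point $o$, we set
\[
b^\natural[\omega]=\ac(\lambda)^{-1}\cdot[b^*\omega/e].
\]

\begin{lem}\label{Lem:Blowup}
This formula defines an $\F_q^*$-equivariant bijection $b^\natural\colon\cV(M)\to\cV(M')$, which depends neither on $\rho$ nor on the coordinates.
\end{lem}

\begin{proof}
Blowing up replaces one small chart by two, so $I(\varphi\circ b)=I(\varphi)\ac\varphi(o)$. The map is therefore well defined and equivariant.

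Recall that the product of all the elements of $\F_q^*$ is $-1$. When $\rho$ is replaced by $|\varpi|\rho$, the function $e$ is divided by $x$ on $\{|x|=\rho,\ |y|\leq\rho\}$, and by $y$ on $\{|y|=\rho,\ |x|<\rho\}$. Each of these sets contributes $-1$ to $I$. Thus $b^\natural$ is independent of $\rho$.

A change of coordinates multiplies $b^\natural$ by a factor which depends only on the transition germ. We obtain a character $\delta$ of the group of germs of diffeomorphisms of $(K^2,0)$. For $\rho$ small, a germ tangent to the identity preserves $\lambda$, the two charts and the function $\ac(e)$. So $\delta$ factors through $\GL_2(K)$, hence through the determinant, and two cases remain to be checked.

For the coordinates $(ux,y)$ with $u\in\OO^*$, the function $e$ is multiplied by $u$ on one chart, and $\lambda$ is divided by $u$. The two effects cancel.

For the coordinates $(\varpi x,y)$, the value $\ac(\lambda)$ is unchanged. Let $e'$ be the new function. Then $\ac(e'/e)$ is equal to $\ac(y/x)$ on $\{|x|\leq\rho,\ |y/x|=1\}$, to $\ac(x)$ on $\{|\varpi x|=\rho,\ |y|\leq\rho\}$, and to $1$ elsewhere. Again each of the two sets contributes $-1$, and $I(e'/e)=1$.
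\end{proof}

\begin{prop}\label{Prp:Extension}
Let $X$ be a nonsingular projective surface with $X(K)\neq\emptyset$. The restriction of $j$ to $\aut\bigl(X(K)\bigr)$ extends to a homomorphism $J\colon\bir(X)\to\F_q^*$.
\end{prop}

\begin{proof}
A birational morphism $\eta\colon Z\to X$ of nonsingular projective surfaces is a composition of blow-ups of closed points. We define $\eta^\natural\colon\cV\bigl(X(K)\bigr)\to\cV\bigl(Z(K)\bigr)$ by composition. For a rational centre we use Lemma~\ref{Lem:Blowup}. For any other centre, the blow-up is a diffeomorphism on $K$-points, and we use the pull-back. Two factorizations of $\eta$ differ only by the order of blow-ups at distinct points, and for these the constructions commute. So $\eta^\natural$ is well defined, and it is compatible with composition and with isomorphisms.

Write $g\in\bir(X)$ as $\eta_2\eta_1^{-1}$, where $\eta_1,\eta_2\colon Z\to X$ are birational morphisms. The map $(\eta_1^\natural)^{-1}\eta_2^\natural$ is multiplication by an element $J(g)$ of $\F_q^*$. Passing to common resolutions, we see that $J(g)$ is independent of $Z$, and that $J$ is a homomorphism.

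If $g\in\aut\bigl(X(K)\bigr)$, no base-point of $g$ lies over $X(K)$, so we can choose $\eta_1$ with no rational centre. Then $\eta_2$ is injective on $K$-points, and has no rational centre either. Hence $(\eta_1^\natural)^{-1}\eta_2^\natural=g^*$, and $J(g)=j(g)$.
\end{proof}

\begin{cor}\label{Cor:Obstruction}
If $X$ is a rational surface, then $j\bigl(H(X)\bigr)\subset\{\pm1\}$.
\end{cor}

\begin{proof}
The main theorem of \cite{ls} states that $\bir(\p^2)$ is generated by involutions over any perfect field. Thus $J$ takes its values in $\{\pm1\}$. The claim follows because $j$ is locally constant.
\end{proof}

\section{Twisting maps}\label{Sec:Twist}

We now verify the hypotheses of Proposition~\ref{Prp:Criterion} on some explicit varieties.

Let $L=K(\sqrt d)$ be a quadratic field extension, with conjugation $z\mapsto\bar z$ and norm $N$. Let $Q_L$ be the Weil restriction of $\p^1_L$ to $K$. It is a quadric surface, and $Q_L(K)=L\cup\{\infty\}$. In this section, the pair $(Y,G)$ is either $\bigl(\p^n,\PGL_{n+1}(K)\bigr)$ with $n\geq2$, or $\bigl(Q_L,\PGL_2(L)\bigr)$ with $n=2$. We let $X$ be the blow-up of a finite set $\Sigma\subset Y(K)$, which is empty unless $Y=\p^2$, and we call such an $X$ \emph{standard}. The set $X^\circ=Y(K)\setminus\Sigma$ is open and dense in $X(K)$.

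In both cases, $Y$ contains an affine space whose set of $K$-points is $L\times K^{n-2}$, with coordinates $(z,v)$, where $v=(v_2,\dots,v_{n-1})$. Any compact subset of this space can be moved into $X^\circ$ by a homothety and a translation, which belong to $G$. The \emph{rotations}
\[
R_w(z,v)=(zw/\bar w,v),\qquad w\in L^*,
\]
extend to an algebraic action of the torus $L^*$ on $Y$. They preserve the proper map $\pi(z,v)=(t,v)\in K^{n-1}$, where $t=N(z)$.

A \emph{conic} is the image under $G$ of $C_0=\pi^{-1}(1,0)$. In $\p^n$, the conics are the non-empty sets of $K$-points of nonsingular plane conics. In $Q_L$, the conics through $\infty$ are the affine $K$-lines of $L$, completed by $\infty$. In both cases we obtain the following property.

\smallskip
\noindent$(\star)$ \emph{Let $F\subset Y(K)$ be finite, and let $x\notin F$. There is a conic through $x$ which avoids $F$, and which has any prescribed tangent line at $x$, or passes through any prescribed second point outside $F$.}

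\begin{dfn}
Let $W\subset K^{n-1}$ be a ball, and let $\alpha,\beta\colon W\to L$ be convergent power series such that $\Delta=N(\alpha)-tN(\beta)$ does not vanish on $W$. The function $w=\alpha+\beta\bar z$ then has no zero on the \emph{tube} $\pi^{-1}(W)$. Set
\[
\theta(z,v)=R_w(z,v)=\Bigl(\frac{\alpha z+\beta t}{\bar\beta z+\bar\alpha},\,v\Bigr)
\]
on the tube, and extend $\theta$ by the identity. This is a diffeomorphism, whose inverse is given by the pair $(\bar\alpha,-\beta)$. We call $\theta$ and its conjugates under $G$ \emph{twisting maps}.
\end{dfn}

\begin{lem}\label{Lem:Approx}
A twisting map whose tube lies in $X^\circ$ belongs to $H(X)$.
\end{lem}

\begin{proof}
After moving $\Sigma$ by $G$, we may assume that the map is the above $\theta$. Since $H(X)$ is closed, we may truncate $\alpha$ and $\beta$, and assume that they are polynomials. Let $(c_1,\dots,c_{n-1})$ be a point of $W$, and let $|\varpi|^e$ be the radius of $W$. Put
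\[
y_0=1,\qquad y_1=\frac{t-c_1}{\varpi^e},\qquad y_i=\Bigl(\frac{v_i-c_i}{\varpi^e}\Bigr)^2\ \ (i\geq 2),\qquad \psi=\Bigl(\sum_{i=0}^{n-1}\varpi^iy_i^n\Bigr)^{-1}.
\]
At a $K$-point, the non-zero terms of the sum have distinct valuations. On $\p^n$, the $y_i$ homogenize to quadratic forms with no common zero in $\p^n(K)$. On $Q_L$, the function $\psi$ is a unit times $N(1/z)^2$ near $\infty$. It follows that:
\begin{itemize}
\item $\psi$ is a rational function of $(t,v)$, regular at every point of $Y(K)$;
\item $|\psi-1|\leq|\varpi|$ on the tube, and $|\psi|\leq|\varpi|$ outside it;
\item for any polynomial $P$ on the affine space, $\psi^mP$ is regular on $Y(K)$ for $m$ large.
\end{itemize}
These properties persist when $\psi$ is multiplied by $\prod_{o\in\Sigma}\frac{\psi-\psi(o)}{1-\psi(o)}$. We may thus assume that $\psi$ vanishes on $\Sigma$.

Set $\chi_m=1-(1-\psi^m)^m$. The inequalities above hold in Gauss norm on small charts. Hence $\chi_m\to1$ on the tube, and $\chi_mP/\psi\to0$ outside it for each polynomial $P$. Let $\theta_m$ and $\theta_m'$ be the rational maps associated with the pairs $(\alpha_m,\beta_m)$ and $(\bar\alpha_m,-\beta_m)$, where
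\[
\alpha_m=1+\chi_m(\alpha-1),\qquad\beta_m=\chi_m\beta.
\]
For $m$ large, the function $w_m=\alpha_m+\beta_m\bar z=1+\chi_m(w-1)$ is regular on $Y(K)$. It tends to $w$ on the tube and to $1$ outside it, so it eventually has no zero. Therefore $\theta_m=R_{w_m}$ is regular on $Y(K)$ and tends to $\theta$. The same argument applies to $\theta'_m$. These two maps are inverse to each other, because $N(\alpha_m)-tN(\beta_m)$ tends to $\Delta$ on the tube and so is not identically zero. Thus $\theta_m\in\aut\bigl(Y(K)\bigr)$.

Near a point $o\in\Sigma$, we have $w_m=1+\psi\varepsilon_m$ with $\varepsilon_m\to0$. So $\theta_m$ fixes $o$, and lifts to $X(K)$. In local coordinates centred at $o$, we can write $R_{1+\psi(x)\varepsilon}(x)=A(x,\varepsilon)x$, where $A$ is an analytic matrix and $A(0,0)$ is the identity. This expression lifts to the blow-up analytically in $(x,\varepsilon)$. The lifts of the $\theta_m$ therefore tend to the identity near the exceptional curve.
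\end{proof}

\begin{lem}\label{Lem:Special}
\begin{enumerate}
\item If $q$ is odd, $H(X)$ contains a product of an odd number of elementary transpositions.
\item If $n=2$, $H(X)$ contains an element $f$ with $j(f)=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Using $G$, we may assume that the two tubes considered below lie in $X^\circ$. Let $\OO_L$ be the ring of integers of $L$, and let $\mathfrak{m}_L$ be its maximal ideal.

(1) Let $\zeta$ generate the group of roots of unity in $L$ which have norm $1$ and order prime to $p$. Its order $r$ is $q+1$ if $L$ is unramified and $2$ otherwise, so it is even. The tube over the ball of radius $|\varpi|$ around $(1,0)$ is the disjoint union of the $r$ charts $\zeta^i(1+\mathfrak{m}_L)\times(\varpi\OO)^{n-2}$. Write $\zeta=\alpha/\bar\alpha$, by Hilbert's Theorem~90, and take $\beta=0$. The corresponding twisting map has order $r$ and permutes these charts cyclically. It is thus a product of $r-1$ elementary transpositions.

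(2) Let $f$ be the map $z\mapsto\bar z$ on the tube $\OO_L=\pi^{-1}(\OO)$, extended by the identity. Then $j(f)=-1$. Take $\psi$ as in the previous proof, with $c_1=e=0$. It is a rational function of $t$, equal to $1$ at $t=0$. Let $\theta_m$ be the map associated with $\alpha_m=(1-\psi)^m$ and $\beta_m=\psi^m$. It is birational, because $t$ is not a square in $K(t)$.

On $\OO_L$, the function $\varepsilon_m=\alpha_m/(t\beta_m)$ is regular and tends to $0$, and
\[
\theta_m(z)=\bar z\,\frac{1+\varepsilon_mz}{1+\varepsilon_m\bar z}.
\]
Outside $\OO_L$, we have $\theta_m=R_{1+\psi\varepsilon'_m}$, where $\varepsilon_m'=\bar z\psi^{m-1}/\alpha_m$ is regular for $m$ large and tends to $0$. The inverse of $\theta_m$ is obtained by changing the sign of $\beta_m$. As before, $\theta_m$ lifts to an element of $\aut\bigl(X(K)\bigr)$ for $m$ large, and these lifts tend to $f$.
\end{proof}

Thin tubes around a conic have convenient coordinates. For $t$ close to $1$, let $z_0=\sqrt t\in K$ be the root close to $1$, and put
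\[
u=(t-1,v),\qquad z=z_0\,\frac{1+s\sqrt d}{1-s\sqrt d},\qquad s\in\p^1(K).
\]
This identifies a thin tube around $C_0$ with the product of a ball and $\p^1(K)$. Conjugation by $\left(\begin{smallmatrix}z_0\sqrt d&z_0\\-\sqrt d&1\end{smallmatrix}\right)$ sends the algebra $M_2(K)$ onto the algebra of matrices $\left(\begin{smallmatrix}\alpha&\beta t\\ \bar\beta&\bar\alpha\end{smallmatrix}\right)$. Consequently, for any analytic germ $u\mapsto A(u)\in\GL_2(K)$ at $u=0$, the formula
\[
(u,s)\mapsto\bigl(u,A(u)\cdot s\bigr)
\]
defines a twisting map on every sufficiently thin tube. The group $G$ transports this description to every conic.

\begin{lem}\label{Lem:Jets}
Let $F\subset X(K)$ be finite, and let $x,y\in X^\circ\setminus F$. For every $k$, each invertible $k$-jet from $x$ to $y$ is the jet of an element of $H(X)$ which is the identity near $F$.
\end{lem}

\begin{proof}
We only use tubes which avoid $F$ and $\Sigma$, as provided by $(\star)$. A twisting map along a conic through $x$ and $y$, with $A$ constant, sends $x$ to $y$. We may thus assume that $y=x$. Let $\Gamma$ be the group of elements of $H(X)$ which fix $x$ and are the identity near $F$, and let $T$ be the tangent space at $x$.

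Take a conic $C$ through $x$, with coordinates such that $s(x)=0$. The maps $s\mapsto as+\ell(u)$, with $a\in K^*$ and $\ell$ linear, induce all the automorphisms of $T$ which preserve $T_xC$ and act trivially on $T/T_xC$. As the line $T_xC$ is arbitrary, $\Gamma$ surjects onto $\GL(T)$.

For $k\geq2$, consider the elements of $\Gamma$ with trivial $(k-1)$-jet. Their terms of degree $k$ form an additive subgroup $E$ of $\operatorname{Sym}^kT^*\otimes T$, which is stable under $\GL(T)$. The twisting maps
\[
s\mapsto s+\lambda u_1^k\qquad\text{and}\qquad s\mapsto(1+\lambda u_1^{k-1})s,\qquad\lambda\in K,
\]
show that $E$ contains the $K$-lines spanned by $u_1^k\partial_s$ and $u_1^{k-1}s\,\partial_s$. So $E$ contains the subrepresentation generated by these two vector fields. In characteristic $0$, the kernel of the divergence $\operatorname{Sym}^kT^*\otimes T\to\operatorname{Sym}^{k-1}T^*$ is irreducible, and so is its target. The first field lies in the kernel, and the second does not. Hence $E$ is the whole space, and the lemma follows by induction on $k$.
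\end{proof}

\begin{lem}\label{Lem:Cycle}
The group $H(X)$ has property $(2)$ of Proposition~\ref{Prp:Criterion}.
\end{lem}

\begin{proof}
In the plane $v=0$, the conics $N(z)=1$ and $N(z-\sqrt d)=1-d$ meet exactly at $z=\pm1$, with distinct tangent lines. Using $G$, we get two conics $C,C'\subset X^\circ$ which meet in this way at two points $x$ and $x'$.

Let $a_0$ and $b_0$ be twisting maps along $C$ and $C'$, given by constant involutions of $\p^1(K)$, such that the six points $x,a_0x,b_0x,x',a_0x',b_0x'$ are distinct. By Lemma~\ref{Lem:Jets}, there is $h\in H(X)$ which sends $b_0x$ to a seventh point and is the identity near the five others.

Let $\pi$ and $\pi'$ denote the projections of the two tubes. If the tubes are thin enough, their intersection is the disjoint union of small compact open neighbourhoods $\Omega$ of $x$ and $\Omega'$ of $x'$, and the following hold:
\begin{itemize}
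\item the map $(\pi,\pi')$, which is an immersion at $x$, is injective on $\Omega$;
\item the sets $\Omega,a_0\Omega,\Omega',a_0\Omega',b_0\Omega',b_0\Omega,hb_0\Omega$ are pairwise disjoint, and $h$ is the identity on the first five.
\end{itemize}

Take any balls $W$ and $W'$ contained in the bases of the two tubes. Let $a$ and $b$ be the twisting maps obtained by restricting $a_0$ to $\pi^{-1}(W)$ and $b_0$ to $\pi'^{-1}(W')$, and let $Z$ be the intersection of these smaller tubes. For $z\in Z$, the point $az$ is fixed by $b$, and $bz$ is fixed by $a$. Outside $Z\cup aZ\cup bZ$, the involutions $a$ and $b$ have disjoint supports. Therefore
\[
g=(ab)^2=\kappa(Z,a_0,b_0).
\]
The maps $g$ and $hgh^{-1}$ agree on the orbits of the points of $Z\cap\Omega'$. For $z\in Z\cap\Omega$, they act by the cycles $(z,a_0z,b_0z)$ and $(z,a_0z,hb_0z)$ respectively. Hence $H(X)$ contains
\[
g^{-1}hgh^{-1}=\kappa\bigl(a_0(Z\cap\Omega),\ hb_0a_0,\ b_0a_0\bigr).
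\]
Since $(\pi,\pi')$ is a homeomorphism from $\Omega$ onto its image, every compact open subset of $\Omega$ is a finite disjoint union of sets of the form $Z\cap\Omega$. This gives the property, with $U=a_0\Omega$.
\end{proof}

\begin{prop}\label{Prp:Standard}
Let $X$ be standard, and assume that every orbit of $H(X)$ meets $X^\circ$. Then $H(X)$ contains $\Ker j$. If moreover $n=2$, then $H(X)=j^{-1}\{\pm1\}$.
\end{prop}

\begin{proof}
Any finite set $\{x_1,\dots,x_m\}$ can be moved into $X^\circ$ by $H(X)$. Indeed, suppose that $x_1,\dots,x_{m-1}$ already lie in $X^\circ$, and choose $h\in H(X)$ with $h(x_m)\in X^\circ$. By Lemma~\ref{Lem:Jets}, we can move $x_1,\dots,x_{m-1}$ into the dense open set $X^\circ\cap h^{-1}(X^\circ)$ while fixing $x_m$. We then apply $h$.

Within $X^\circ$, Lemma~\ref{Lem:Jets} allows us to move the points and to prescribe their jets one at a time. This gives property (1) of Proposition~\ref{Prp:Criterion}. Properties (2) and (3) are Lemmas~\ref{Lem:Cycle} and~\ref{Lem:Special}(1), so $\Ker j\subset H(X)$. The last assertion follows from Lemma~\ref{Lem:Special}(2) and Corollary~\ref{Cor:Obstruction}.
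\end{proof}

\section{Models of rational surfaces}\label{Sec:Models}

The assumption of Proposition~\ref{Prp:Standard} is empty for $\p^n$ and $Q_L$. We first check it for blow-ups of the plane, and then show that every rational surface which is not of sextic type has a standard model. Moving points off exceptional curves by changing the contraction is the method used in \cite{bh,hm,bm} for real surfaces.

We write $\mathbf{F}_e$ for the Hirzebruch surfaces. The elementary transformation of $\mathbf{F}_e$ at a closed point of degree $r\geq2$ on a minimal section is an isomorphism $\mathbf{F}_e(K)\to\mathbf{F}_{e+r}(K)$. As $K$ has extensions of every degree, all the $\mathbf{F}_e(K)$ are isomorphic. Composing with a general automorphism of $\mathbf{F}_0=\p^1\times\p^1$, we obtain an isomorphism $\mathbf{F}_0(K)\to\mathbf{F}_1(K)$ which sends any given finite set outside the exceptional curve.

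\begin{lem}\label{Lem:Orbits}
If $X$ is a standard surface, every orbit of $H(X)$ meets $X^\circ$. The same is true for the orbits of $\aut\bigl(X(K)\bigr)$.
\end{lem}

\begin{proof}
Since $X^\circ$ is open, the second assertion follows from the first. Since $X^\circ$ is dense and lies in a single orbit, it suffices to show that all the orbits of $H(X)$ are open. This last property is invariant under isomorphisms.

Let $X$ be the blow-up of distinct points $o_1,\dots,o_m\in\p^2(K)$, with exceptional curves $E_i$. If $m=1$, then $X(K)$ is isomorphic to $\mathbf{F}_0(K)$, which is homogeneous. Assume that $m\geq2$. By Lemma~\ref{Lem:Jets}, the orbits of $\aut\bigl(\p^2(K)\bigr)$ on $m$-tuples of distinct points are dense. We may thus suppose that no three of the $o_i$ are collinear.

Let $x\in E_1(K)$, and let $\ell$ be the strict transform of the line $o_1o_2$. We may assume that $x\notin\ell$. If $m\geq3$, it suffices to renumber the points. If $m=2$, we place $o_1$ at $z=1$ and $o_2$ at $z=0$, and use the birational diffeomorphism $R_w$, where
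\[
w=1+\sqrt d\,\frac{t-1}{1+\varpi t^2}.
\]
It fixes both points, and moves the direction of the line $o_1o_2$ at $o_1$.

The contraction of $\ell,E_3,\dots,E_m$ presents $X$ as the blow-up of $m-1$ distinct $K$-points of $\mathbf{F}_0$, and $x$ lies on none of the contracted curves. Choose an isomorphism $\mathbf{F}_0(K)\to\mathbf{F}_1(K)$ which sends these points, and the image of $x$, outside the exceptional curve. It lifts to an isomorphism $X(K)\to X'(K)$, where $X'$ is standard and the image of $x$ lies in $X'^\circ$. So the orbit of $x$ is open.
\end{proof}

\begin{prop}\label{Prp:Models}
If a rational surface $X$ is not of sextic type, then $X(K)$ is isomorphic to $X'(K)$ for some standard surface $X'$.
\end{prop}

\begin{proof}
Call a surface \emph{good} if it satisfies the conclusion. We first show that the blow-up of a closed point $o$ of a good surface is good. We may assume that $o$ is rational and that the surface is standard. The blow-up of $Q_L$ at $o$ is the blow-up of $\p^2$ at a point of degree $2$, so it is good. On a blow-up of $\p^2$, Lemma~\ref{Lem:Orbits} allows us to move $o$ off the exceptional curves, and its blow-up is then standard.

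By the classification of minimal surfaces \cite{isk79,isk96}, there is a birational morphism $X\to X_0$, where $X_0$ is $\p^2$, a surface $\mathbf{F}_e$, a quadric $Q_L$, or a del Pezzo surface of degree $5$ or $6$ and Picard rank $1$. In the first three cases $X_0$ is good, hence so is $X$. In particular, every del Pezzo surface of degree $8$ with a $K$-point is good, since it is $\mathbf{F}_0$, $\mathbf{F}_1$ or some $Q_L$.

Suppose that $X_0$ has degree $5$. Over $\overline K$ it has five contractions onto the plane. The pull-backs of a line form a basis of the geometric Picard group tensored with $\Q$, so the Galois group permutes them transitively. Blow up a general closed point of degree $2$, which exists because $X_0$ is rational. On the resulting cubic surface, the curves of these five classes through the point become disjoint conjugate $(-1)$-curves. They contain no $K$-point, and their contraction is a del Pezzo surface of degree $8$. So $X_0$ is good.

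Suppose that $X_0$ has degree $6$. As $X$ is not of sextic type, some centre of $X\to X_0$ is rational. It is therefore enough to show that the blow-up of any point $o\in X_0(K)$ is good. Since the Picard rank is $1$, the Galois group is transitive on the six lines and on the three pencils of conics. A point lies on at most two lines, so $o$ lies on none. The three conics through $o$ then become disjoint conjugate $(-1)$-curves on a del Pezzo surface of degree $5$. They contain no $K$-point, and their contraction is again a del Pezzo surface of degree~$8$.
\end{proof}

\section{Proof of the main results}\label{Sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:Surfaces} and Corollary~\ref{Cor:Density}]
Assertion (1) is Corollary~\ref{Cor:Obstruction}. For (2), we may assume that $X$ is standard, by Proposition~\ref{Prp:Models}. Lemma~\ref{Lem:Orbits} and Proposition~\ref{Prp:Standard} then give $H(X)=j^{-1}\{\pm1\}$. As $j$ is surjective, the quotient of $\diff\bigl(X(K)\bigr)$ by $H(X)$ is $\F_q^*/\{\pm1\}$.
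\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Pn}]
Apply Proposition~\ref{Prp:Standard} to $X=\p^n$, for which $X^\circ=X(K)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Homeo}]
Let $U$ be compact and open. If a diffeomorphism $g$ is uniformly close enough to $f$, then $g(U)=f(U)$. The condition is therefore necessary.

Conversely, assume that it holds, and let $V_1,\dots,V_m$ be a partition of $X(K)$ into non-empty compact open sets of small diameter. By Serre's theorem, there is a diffeomorphism $g$ which sends $f^{-1}(V_i)$ onto $V_i$ for each $i$. After composing $g$ with a diffeomorphism supported in $V_1$, we may assume that $j(g)=1$. By Theorem~\ref{Thm:Surfaces} or Theorem~\ref{Thm:Pn}, $g$ is a limit of birational diffeomorphisms. One of these also sends $f^{-1}(V_i)$ onto $V_i$ for each $i$, and is thus uniformly close to $f$.
\end{proof}

\end{document}
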